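\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Per}{\operatorname{\sf Per}}

\title{The period domain of an open holomorphically symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which cohomology classes on an open manifold $M$ of real dimension $4n$ are the classes of holomorphic symplectic forms. Assume that the structure group of $M$ reduces to $\Sp(2n,\C)$, and that either $n\le 2$ or the rational Pontryagin classes of $M$ vanish. We prove that a class $a$ defined over a number field occurs if and only if $a^{n+1}=0$. When $b_2(M)$ is finite, the closure of the image of the period map is therefore the cone $a^{n+1}=0$. Every projective variety over $\Q$ arises from such a cone. We also construct manifolds whose periods are dense but cannot be varied in smooth families, except by scaling.
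\end{abstract}

\tableofcontents

\section{Introduction}

The period of a holomorphically symplectic manifold $\langle M,\Omega\rangle$ of complex dimension $2n$ is the class $[\Omega]\in H^2(M,\C)$. Since $\Omega^{n+1}=0$, it lies on the cone
\[
{\cal C}(M)=\{a\in H^2(M,\C)\mid a^{n+1}=0\}.
\]
For a compact irreducible hyperk\"ahler manifold this cone is the Bogomolov-Beauville quadric. The period map is a local isomorphism onto an open part of it (\cite{Bo}, \cite{Bea}), and its image was found by Huybrechts \cite{Hu}.

Kaledin and Verbitsky \cite{KV} constructed the period map for non-compact manifolds. They showed that when the higher cohomology of the structure sheaf vanishes, formal deformations of $\langle M,\Omega\rangle$ are classified by their periods. Their period domain is a formal neighbourhood of one point, and they point out that it is a poor substitute for the global quadric of the compact theory.

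In this paper we look for the global period domain. We fix the smooth manifold $M$ and let both the complex structure and the symplectic form vary. No K\"ahler, convexity or vanishing conditions are imposed on them. Our main result is the following.

\begin{thm}\label{intro}
Let $M$ be an open manifold of real dimension $4n$, with finite $b_2$, whose structure group reduces to $\Sp(2n,\C)$. Assume that $n\le2$, or that the rational Pontryagin classes of $M$ vanish. Then every algebraic point of ${\cal C}(M)$ is the period of a holomorphic symplectic structure on $M$. In particular, the closure of the set of periods is ${\cal C}(M)$.
\end{thm}

Thus the theorem applies to all open parallelizable $4n$-manifolds with finite $b_2$. In real dimension $8$ it needs no assumption on characteristic classes, while for each $n\ge3$ it is false without one. The existence of a holomorphic symplectic structure is a part of the conclusion.

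By the work of Gromov and Haefliger (\cite{H1}, \cite{H2}), integrability on open manifolds is a question about classifying spaces of pseudogroups. For complex structures it was studied by Landweber \cite{L} and Adachi \cite{Ad}, whose results reach about the middle dimension. The recent preprint \cite{GLA} proves that every almost complex structure on an open manifold is homotopic to a complex one. These results do not produce symplectic forms. Exact forms on Stein surfaces are constructed in \cite{St}. The equation $a^{n+1}=0$, however, lives above the middle dimension, and is empty on a Stein manifold. For real foliations of codimension two, the powers of the transverse symplectic class were studied by Kotschick and Morita \cite{KM}.

\bigskip

Here is the idea of the proof. Let $k\subset\C$ be a number field. The group $k^{2n}\rtimes\Sp(2n,k)$ acts on $\C^{2n}$ by affine symplectic maps, so its classifying space carries a transverse holomorphic symplectic structure. This space is aspherical, and at first sight is of no use for a simply connected $M$. But the branching of the logarithm kills its fundamental group in the classifying space of the holomorphic symplectic pseudogroup. Hence the structure survives the plus construction. A theorem of Blasius, Franke and Grunewald on arithmetic groups allows us to compute the result. It has a direct factor which is exactly the universal space for a class $a\in H^2(-,k)$ together with a trivialization of $a^{n+1}$.

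This settles the parallelizable case. Torsion in the tangent bundle is accounted for by flat bundles. In dimension $8$ we also need a non-trivial second Chern class, which is supplied by the resolutions of the Du Val points $A_1$ and $A_2$.

\bigskip

Section 2 gives the precise statements. In Section 3 we pass to Haefliger structures and deal with torsion. Section 4 contains the arithmetic construction, and Section 5 treats dimension $8$. Two examples are given in Section 6. The postface explains what remains open.

\section{Statement of the results.}

\subsection{Periods.}

An {\em open} manifold is a connected non-compact smooth manifold without boundary. Let $M$ be one, of dimension $4n$.

An {\em almost symplectic structure} on $M$ will mean a complex $2$-form $\tau$ such that $\tau^{n+1}=0$ and $\tau^n\wedge\bar\tau^n$ vanishes nowhere. The kernel of $\tau$ is the bundle $T^{0,1}$ of an almost complex structure, for which $\tau$ is a non-degenerate $(2,0)$-form. So $\tau$ is the same as a reduction of the structure group to $\Sp(2n,\C)$. It is a {\em holomorphic symplectic structure} if it is closed. In this case the almost complex structure is integrable and the form is holomorphic.

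\begin{defn}
The {\em period set} $\Per(M,\tau)\subset H^2(M,\C)$ consists of the classes of the holomorphic symplectic structures homotopic to $\tau$ through almost symplectic structures.
\end{defn}

The necessary conditions are of the kind found by Bott for foliations.

\begin{lemma}\label{bott}
Let $a\in\Per(M,\tau)$, and let $P\in H^{4m}(M,\C)$ be a monomial in the Pontryagin classes, $m\ge0$. Then $a^jP=0$ whenever $j+m>n$. In particular, $\Per(M,\tau)\subset{\cal C}(M)$.
\end{lemma}

\begin{proof}
The Chern connection of a Hermitian metric represents $P$ by a form of type $(2m,2m)$. Therefore $a^jP$ is represented by a form of type $(2j+2m,2m)$, and $2j+2m>2n$.
\end{proof}

\subsection{The main theorem.}

\begin{thm}\label{main}
Let $M$ be an open $4n$-manifold with an almost symplectic structure $\tau$. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] the rational Pontryagin classes of $M$ vanish;
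\item[\rm(ii)] $n=2$.
\end{enumerate}
Let $k\subset\C$ be a number field. Then a class $a\in H^2(M,k)$ belongs to $\Per(M,\tau)$ if and only if $a^{n+1}=0$.
\end{thm}

This implies Theorem \ref{intro}. Indeed, (i) is automatic for $n=1$. If $b_2(M)$ is finite, then ${\cal C}(M)$ is an algebraic set defined over $\Q$, and its algebraic points are dense in the complex topology.

When the rational cohomology stops near the middle dimension, we obtain the transcendental periods as well.

\begin{thm}\label{all}
Assume {\rm(i)}, and assume that $H^j(M,\Q)=0$ for all $j\ge2n+2$. Then $\Per(M,\tau)=H^2(M,\C)$.
\end{thm}

\begin{rem}
For $n\ge3$, assumption (i) cannot be omitted from Theorem \ref{main}. Let $S$ be a K3 surface and $M=S\times(S^2)^n\times\R^{2n-4}$. The tangent bundle is the sum of $TS$ and a trivial bundle, so $M$ is almost symplectic. The sum $a$ of the generators of the groups $H^2(S^2,\Z)$ satisfies $a^{n+1}=0$ and $a^np_1\ne0$. By Lemma \ref{bott}, it is not a period.
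\end{rem}

\section{Haefliger structures and flat bundles.}

\subsection{The classifying space.}

Let $\Gamma_n$ be the \'etale groupoid of germs of biholomorphisms of $\C^{2n}$ which preserve $\omega=\sum dq_i\wedge dp_i$. Let $B\Gamma_n$ be its classifying space \cite{H2}. We replace all spaces by CW complexes. The differential defines the {\em normal bundle}
\[
\nu:B\Gamma_n\to B\Sp(2n,\C).
\]
The invariant section $\omega$ and the exact sequence of equivariant sheaves
$0\to\C\to{\cal O}\to\Omega^1\to\Omega^2_{cl}\to0$
define a class $[\omega]\in H^2(B\Gamma_n,\C)$.

A map $u:K\to B\Gamma_n$ will be called a {\em $\Gamma_n$-structure} on $K$. Its normal bundle is $\nu u$, and its period is $u^*[\omega]$. If the structure is given by piecewise smooth local maps $f_i$ to $\C^{2n}$, then its period is represented by the form glued from the $f_i^*\omega$. There are product maps $B\Gamma_m\times B\Gamma_n\to B\Gamma_{m+n}$, under which normal bundles and periods add. In particular we have the stabilization $B\Gamma_n\to B\Gamma_{n+1}$.

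By the Darboux theorem, a holomorphic symplectic structure defines a $\Gamma_n$-structure. On open manifolds there is a converse.

\begin{thm}[Gromov, Haefliger; \cite{H1}, \cite{H2}]\label{GH}
Let $\langle M,\tau\rangle$ be an open almost symplectic $4n$-manifold. Let $u:M\to B\Gamma_n$ be a map such that $\nu u$ classifies $\langle TM,\tau\rangle$. Then $\tau$ is homotopic to a holomorphic symplectic structure whose classifying map is homotopic to $u$.
\end{thm}

So we have to construct $\Gamma_n$-structures with a given normal bundle and a given period.

\subsection{The affine group.}\label{affine}

The space of objects of $\Gamma_n$ is contractible, so every arrow defines a loop in $B\Gamma_n$. A continuous family of arrows $\lambda:X\to\Gamma_n$ thus defines an element $[\lambda]$ of the group $[X,\Omega B\Gamma_n]$ of free homotopy classes. It depends only on the homotopy class of $\lambda$, and $[\lambda\circ\mu]=[\lambda][\mu]$ for composable families. The corresponding $\Gamma_n$-structure on the suspension of $X$ is the one clutched by $\lambda$. Note that analytic continuation of a germ along a path is a path in $\Gamma_n$.

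Give the group ${\sf Aff}=\C^{2n}\rtimes\Sp(2n,\C)$ the discrete topology. Its action on $\C^{2n}$ defines a map $B{\sf Aff}\to B\Gamma_n$.

\begin{lemma}\label{log}
The homomorphism ${\sf Aff}\to\pi_1(B\Gamma_n)$ is trivial.
\end{lemma}

\begin{proof}
Let $\varphi$ be a germ, at a point with $q_1\neq0$, of the symplectic map
\[
p_1\mapsto p_1+\frac{q_1\log q_1}{2\pi i},
\]
the other coordinates being unchanged. Continuation around $q_1=0$ takes $\varphi$ to $t\circ\varphi$, where $t$ is the transvection $p_1\mapsto p_1+q_1$. Hence $[t][\varphi]=[\varphi]$, and $[t]=1$. The conjugates of $t$ generate $\Sp(2n,\C)$, and every translation is the commutator of $-1$ with a translation. So $t$ generates ${\sf Aff}$ as a normal subgroup.
\end{proof}

For a perfect group $A$, let $BA^+$ be the plus construction. It is simply connected and has the homology of $BA$. A map from $BA$ which is trivial on $\pi_1$ extends to $BA^+$, uniquely up to homotopy \cite{HH}. By Lemma \ref{log}, every perfect subgroup $A\subset{\sf Aff}$ gives a map
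\begin{equation}\label{plus}
BA^+\to B\Gamma_n .
\end{equation}

\subsection{Bundles with vanishing rational Chern classes.}

Let $F$ be the homotopy fiber of the map
\[
(c_2,c_4,\dots,c_{2n}):B\Sp(2n,\C)\to\prod_{j=1}^nK(\Q,4j).
\]
This map is a rational equivalence, so $F$ is simply connected and its reduced homology is torsion. Approximations of classifying spaces by means of discrete groups go back to \cite{Mi} and \cite{FM}. We need the following version.

\begin{lemma}\label{flat}
The map $F\to B\Sp(2n,\C)$ lifts to $B\Gamma_n$.
\end{lemma}

\begin{proof}
A superscript $\delta$ will denote the discrete topology. By \eqref{plus}, it suffices to lift the map to $Y=(B\Sp(2n,\C)^\delta)^+$.

Let $H\subset\Sp(2n,\C)$ be a maximal compact subgroup, and let $p$ be a prime. By \cite[Theorem 1.4 and Proposition 1.6]{JMO}, there is a category of orbits $H/P$, with finite sets of morphisms, such that the identity component of each $P$ is a torus and
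\[
\operatorname{hocolim}\,EH\times_HH/P\to BH
\]
is an isomorphism on homology modulo $p$. For such $P$ the map $BP^\delta\to BP$ is also an isomorphism on homology modulo $p$ \cite[Lemma 3]{Mi}. Therefore the same is true of the composition
\[
Z_p=\operatorname{hocolim}\,EH^\delta\times_{H^\delta}(H/P)^\delta\to BH^\delta\to BH.
\]
It follows that the map from $Z_p$ to the $p$-completion $Y^\wedge_p$ extends to $BH$. By uniqueness of such extensions, the composition $BH\to Y^\wedge_p\to BH^\wedge_p$ is the completion map.

For any simply connected space $T$, the arithmetic square \cite{DDK} presents $T\to\prod_pT^\wedge_p$ as the pullback of its rationalization. Since $F$ is rationally acyclic, this gives $[F,T]=[F,\prod_pT^\wedge_p]$. Taking $T=Y$, we obtain a map $F\to Y$ from $F\to BH\to\prod_pY^\wedge_p$. Taking $T=BH$, we see that it is the required lifting.
\end{proof}

Call a space {\em rational} if it is simply connected and its reduced integral homology groups are $\Q$-vector spaces. Equivalently, it is simply connected and its homotopy groups are $\Q$-vector spaces.

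\begin{prop}\label{wedge}
Let $W$ be a rational space carrying a $\Gamma_n$-structure with trivial normal bundle and period $b$. Let $K$ be a CW complex, $f:K\to W$ a map, and $E$ an $\Sp(2n,\C)$-bundle on $K$ with vanishing rational Chern classes. Then $K$ carries a $\Gamma_n$-structure with normal bundle $E$ and period $f^*b$.
\end{prop}

\begin{proof}
By the K\"unneth formula, $F\wedge W$ has no reduced homology. Hence $F\vee W\to F\times W$ is a homotopy equivalence. Lemma \ref{flat} and the given structure on $W$ define a $\Gamma_n$-structure on $F\vee W$, and so on $F\times W$. Its normal bundle is pulled back from $F$ and its period is pulled back from $W$, as one sees by restricting to the two wedge summands. The pair $E$, $f$ defines a map $K\to F\times W$, and we take the pullback.
\end{proof}

If $E=\langle TM,\tau\rangle$, then $TM\otimes\C\cong E\oplus E$. So the rational Chern classes of $E$ vanish exactly when the rational Pontryagin classes of $M$ do.

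\section{The arithmetic model and the proof of the main theorem.}

\subsection{Homology of affine groups over number fields.}

Fix a number field $k\subset\C$, and let $G=\Sp(2n,k)$, a discrete group. It is the group of $\Q$-points of the Weil restriction $R_{k/\Q}\Sp_{2n}$. It is Zariski dense in the group $\prod_\sigma\Sp(2n,\C)$ of complex points, where $\sigma$ runs over the embeddings $k\to\C$. By an {\em algebraic} $G$-module we mean a direct sum of finite-dimensional representations of the Weil restriction.

\begin{prop}\label{van}
For every algebraic $G$-module $L$, the projection to the coinvariants induces an isomorphism $H_*(G,L)\cong H_*(G,L_G)$.
\end{prop}

\begin{proof}
By complete reducibility we have to show that $H_*(G,L)=0$ when $L$ is a non-trivial irreducible complex representation. Let $S$ be a finite non-empty set of finite places of $k$, and let $G_S=\Sp(2n,{\cal O}_S)$. By the theorem of Blasius, Franke and Grunewald \cite{BFG}, the cohomology $H^*(G_S,L^*)$ is the sum of two parts. One comes from the constant functions, and the other from automorphic forms which are Steinberg at the places in $S$. The second part starts in degree at least $n|S|$, the sum of the local ranks. Thus
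\[
H^j(G_S,L^*)\cong H^j({\mathfrak g},K_\infty;L^*)\qquad\text{for }j<n|S|.
\]
Here $\mathfrak g$ is the Lie algebra of $\Sp(2n,k\otimes\R)$, and $K_\infty$ is a maximal compact subgroup. The right-hand side vanishes, because the infinitesimal character of $L^*$ is not trivial. Dually, $H_j(G_S,L)=0$ in this range. Now pass to the limit over $S$, as is done in \cite{BY}.
\end{proof}

Let $V=k^{2n}\otimes_kU$, where $U\subset\C$ is a non-zero $k$-subspace, and put $A=V\rtimes G$. This is a perfect subgroup of ${\sf Aff}$. For $q>0$ we have $H_q(V,\Z)=\Lambda^q_\Q V$, an algebraic $G$-module. By Proposition \ref{van}, the integral Serre spectral sequence of $BA\to BG$ has
\begin{equation}\label{ss}
E^2_{p,q}=H_p\bigl(G,H_q(V,\Z)_G\bigr),
\end{equation}
with trivial action on the coefficients.

The normal bundle of the structure \eqref{plus} on $BA^+$ is pulled back from $BG^+$. Its period can be written down explicitly. Map the simplex $(g_0,\dots,g_r)$ of $EA$ affinely to $\C^{2n}$, sending its vertices to the points $g_i(0)\in V$. This map is $A$-equivariant, and it defines our structure on $BA$. The pullback of $\omega$ descends to a closed piecewise polynomial form $\alpha$ on $BA$, which represents the period. On each simplex, $\alpha$ has the constant coefficients $\omega(g_i(0)-g_0(0),g_j(0)-g_0(0))$. Its class restricts to the functional $v\wedge v'\mapsto\omega(v,v')$ on $H_2(V,\Z)$.

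\subsection{The universal class.}

Let $Q_n$ be the homotopy fiber of the map $K(k,2)\to K(k,2n+2)$ given by the $(n+1)$-st cup power. It is a rational space with a tautological class $x\in H^2(Q_n,k)$. A class $a\in H^2(K,k)$ is the pullback of $x$ under some map $K\to Q_n$ if and only if $a^{n+1}=0$.

Take $U=k$, so that $A=k^{2n}\rtimes\Sp(2n,k)$. Then $\alpha$ has coefficients in $k$, and $\alpha^{n+1}=0$ identically. By the de Rham theorem for piecewise polynomial forms, $\alpha$ defines a class in $H^2(BA,k)$ with vanishing $(n+1)$-st power. Choose a map $\phi:BA\to Q_n$ with $\phi^*x=[\alpha]$.

\begin{thm}\label{model}
The projection to $BG$ and the map $\phi$ induce a homotopy equivalence
\[
BA^+\simeq BG^+\times Q_n.
\]
Consequently, $Q_n$ carries a $\Gamma_n$-structure with trivial normal bundle and period $x$.
\end{thm}

\begin{proof}
The algebra $H^*(K(k,2),\C)$ is polynomial, with one generator $x_\sigma=\sigma(x)$ for each embedding $\sigma:k\to\C$. The generators of $H^*(K(k,2n+2),\C)$ pull back to the $x_\sigma^{n+1}$. These form a regular sequence, so
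\[
H^*(Q_n,\C)=\bigotimes_\sigma\C[x_\sigma]/(x_\sigma^{n+1}).
\]
On the other hand, $V\otimes_\Q\C$ is a sum of $2n$-dimensional symplectic spaces $\langle V_\sigma,\omega_\sigma\rangle$. The invariants of the symplectic group in the exterior algebra are spanned by the powers of the symplectic form. By Zariski density,
\[
H^*(V,\C)^G=\bigotimes_\sigma\bigl(\Lambda^*V_\sigma^*\bigr)^{\Sp(V_\sigma)}
=\bigotimes_\sigma\C[\omega_\sigma]/(\omega_\sigma^{n+1}).
\]
The restriction of $\phi^*x_\sigma$ to $BV$ is $\omega_\sigma$. Hence $\phi$ identifies the two algebras. Dually, it induces isomorphisms $H_q(V,\Z)_G\cong H_q(Q_n,\Z)$; for $q>0$ both sides are finite-dimensional $\Q$-vector spaces.

Consider $BA\to BG\times Q_n$ as a map of fibrations over $BG$. By \eqref{ss} it is an isomorphism on the $E^2$-terms, hence on integral homology. The induced map $BA^+\to BG^+\times Q_n$ is then a homology equivalence of simply connected spaces. This proves the first claim. For the second, restrict \eqref{plus} to $\{\text{point}\}\times Q_n$.
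\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(i)}]
The condition $a^{n+1}=0$ is necessary by Lemma \ref{bott}. If it holds, choose $f:M\to Q_n$ with $f^*x=a$. Theorem \ref{model} and Proposition \ref{wedge} give a $\Gamma_n$-structure on $M$ with normal bundle $\langle TM,\tau\rangle$ and period $a$. Apply Theorem \ref{GH}.
\end{proof}

\subsection{Transcendental periods.}

\begin{proof}[Proof of Theorem \ref{all}]
Take $k=\Q$ and $U=\C$, so that $A=\C^{2n}\rtimes\Sp(2n,\Q)$. All tensor operations below are over $\Q$. The symplectic form on $V=\Q^{2n}\otimes U$ lifts to a $G$-invariant form with values in $S^2U$. Accordingly, $[\alpha]$ lifts to a class in $H^2(BA,S^2U)$, and we obtain a map
\[
\psi:BA^+\to BG^+\times K(S^2U,2).
\]
On the fibers over $BG$ it induces maps
\[
(\Lambda^qV)_G\to H_q(K(S^2U,2),\Q).
\]
For odd $q$ both sides vanish. For $q=2j\le2n$ the map is an isomorphism onto $S^j(S^2U)$. Indeed, by the two fundamental theorems of invariant theory for $\Sp_{2n}$, the complete contractions form a basis of the invariant functionals on $(\Q^{2n})^{\otimes2j}$ when $j\le n$.

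By \eqref{ss}, the map $\psi$ is $(2n+1)$-connected and is an isomorphism on homology modulo every prime. So the homotopy groups of its fiber are $\Q$-vector spaces, and they vanish in degrees $\le2n$. Let $W$ be the homotopy pullback of $\psi$ to $\{\text{point}\}\times K(S^2U,2)$. It is a rational space, and it carries a $\Gamma_n$-structure with trivial normal bundle.

Given $a\in H^2(M,\C)$, lift it to $H^2(M,S^2U)$ by a $\Q$-linear section of the multiplication map $S^2U\to\C$. The obstructions to lifting the resulting map $M\to K(S^2U,2)$ to $W$ lie in degrees $\ge2n+2$, with coefficients in $\Q$-vector spaces. They vanish by assumption. It remains to apply Proposition \ref{wedge} and Theorem \ref{GH}.
\end{proof}

\section{Du Val points and manifolds of dimension eight.}

\subsection{A structure on the four-sphere.}

Flat bundles have no rational Chern classes, so case (ii) requires a new ingredient. We begin with a second application of the logarithm.

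\begin{lemma}\label{P1}
The classifying map $T^*\PP^1\to B\Gamma_1$ of the standard holomorphic symplectic structure is homotopic to a constant.
\end{lemma}

\begin{proof}
Put $w=qp$ on $\C^2$. Let $f$ be a germ of an invertible holomorphic function at a point $w_0\ne0$. The map
\[
g_f(q,p)=\bigl(f(w)q,\;f(w)^{-1}p\bigr)
\]
is defined near the conic $w=w_0$, and it preserves $dq\wedge dp=d\log q\wedge dw$. Its germs at the points $(q,w_0/q)$ form a family $\lambda_f:\C^*\to\Gamma_1$. We have $\lambda_{fh}(q)=\lambda_f(h(w_0)q)\circ\lambda_h(q)$, so that $[\lambda_{fh}]=[\lambda_f][\lambda_h]$ in the notation of Subsection \ref{affine}. Moreover, $[\lambda_f]$ does not change when $f$ is continued, as an invertible function, along a path in $\C^*$. The function
\[
h(w)=\exp\left(\frac{(\log w)^2}{4\pi i}+\frac{\log w}{2}\right)
\]
becomes $wh(w)$ after one turn around $0$. Hence $[\lambda_w]=1$, and so $[\lambda_{1/w}]=1$.

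The surface $T^*\PP^1$ is glued from two copies of $\C^2$ by the map $(q,p)\mapsto(1/p,qp^2)$, defined on $\{p\ne0\}$. The inclusion of the conic $w=1$ into this overlap is a homotopy equivalence, and near the conic the gluing map is $g_{1/w}$. Thus the structure on $T^*\PP^1$ is clutched by $\lambda_{1/w}$, and is null-homotopic.
\end{proof}

\begin{prop}\label{S4}
There is a $\Gamma_1$-structure on $S^4$ whose normal bundle generates $\pi_4(B\Sp(2,\C))=\Z$.
\end{prop}

\begin{proof}
Let $X_m$ be the minimal resolution of $\C^2/\mu_m$, with the symplectic form induced from $\C^2$. It is covered by $m$ toric charts, and the union of two consecutive ones is a copy of $T^*\PP^1$. It retracts to the chain of the $m-1$ zero sections, so it is homotopy equivalent to the wedge of these spheres. By Lemma \ref{P1}, the map $X_m\to B\Gamma_1$ is null-homotopic. Fix a null-homotopy. It gives a trivialization of the symplectic bundle $TX_m$.

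Let $X'_m\subset X_m$ be the part lying over the closed unit ball. The covering $S^3\to\partial X'_m$ induces on $S^3$ the same $\Gamma_1$-structure as the inclusion $S^3\subset\C^2$. This structure therefore has two null-homotopies, one given by the ball and one coming from $X_m$. Together they define a map $S^4\to B\Gamma_1$. Its normal bundle is clutched by the map $g:S^3\to\Sp(2,\C)$ which compares the standard frame of $\C^2$ with the frame pulled back from $X_m$.

To compute the degree of $g$, consider the outward normal field along $S^3$ as a map $S^3\to\C^2\setminus0$. In the standard frame its degree is $1$. By the Poincar\'e-Hopf theorem, the outward field along $\partial X'_m$ has degree $\chi(X_m)=m$ in any frame defined on all of $X'_m$. Its pullback to $S^3$ therefore has degree $m^2$. Multiplication by $g$ adds $\deg g$ to the degree, so $\deg g=\pm(m^2-1)$.

For $m=2$ and $m=3$ we get the coprime numbers $3$ and $8$. Hence the homomorphism $\pi_4(B\Gamma_1)\to\Z$ is onto.
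\end{proof}

\subsection{The end of the proof.}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(ii)}]
Write $A_n$ and $G_n$ for the groups of Theorem \ref{model}, and consider the standard inclusion $A_1\subset A_2$. The composition
\[
Q_1\to BA_1^+\to BA_2^+\simeq BG_2^+\times Q_2
\]
has null-homotopic first component. Denote the second component by $i:Q_1\to Q_2$. By uniqueness of the extension \eqref{plus}, the structure on $Q_2$ pulls back under $i$ to the stabilization of the structure on $Q_1$. We have $i^*x=x$, so $i$ is an isomorphism on $H_2$. Neither space has odd homology. Making $i$ an inclusion, we conclude that $H_j(Q_2,Q_1;\Z)=0$ for $j\le3$.

Let
\[
W=Q_2\cup_{Q_1}(Q_1\times S^4)\subset Q_2\times S^4.
\]
The quotient of $Q_2\times S^4$ by $W$ is $(Q_2/Q_1)\wedge S^4$, which has no reduced homology below degree $8$. Both spaces are simply connected, so the inclusion is $7$-connected. In particular, $\pi_j(W)=\pi_j(Q_2)\oplus\pi_j(S^4)$ for $j\le6$.

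On $Q_1\times S^4$ take the product of the $\Gamma_1$-structures given by Theorem \ref{model} and Proposition \ref{S4}. Along $Q_1$ it is homotopic to the structure on $Q_2$, so the two glue to a map $u:W\to B\Gamma_2$. Let $r:W\to Q_2$ be the projection. Since restriction to $Q_2$ is an isomorphism on $H^2$, the period of $u$ is $r^*x$.

Consider the map
\[
(r,\nu u):W\to Q_2\times B\Sp(4,\C).
\]
On $Q_2$ it is homotopic to the inclusion of the first factor. On $S^4$ it is the standard map to the second factor. This last map is $7$-connected: it is the composition of ${\mathbb H}\PP^1\subset{\mathbb H}\PP^\infty$ with the map $B\Sp(2,\C)\to B\Sp(4,\C)$, whose fiber is $S^7$. Therefore $(r,\nu u)$ is bijective on $\pi_j$ for $j\le6$ and surjective on $\pi_7$.

A class $a\in H^2(M,k)$ with $a^3=0$, together with the bundle $\langle TM,\tau\rangle$, gives a map $M\to Q_2\times B\Sp(4,\C)$. The open manifold $M$ has the homotopy type of a complex of dimension at most $7$, so this map lifts to $W$. Composing the lifting with $u$ and applying Theorem \ref{GH}, we obtain the required structure.
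\end{proof}

\section{Examples.}

\subsection{Period domains are arbitrary.}

For compact irreducible hyperk\"ahler manifolds the period domain is always a quadric. For open manifolds the only restriction is that it be defined over $\Q$.

\begin{prop}
Let $f_1,\dots,f_s\in\Q[t_1,\dots,t_r]$ be forms of degree $n+1\ge3$. Then there is a simply connected parallelizable open $4n$-manifold $M$ with $H^2(M,\C)=\C^r$ such that the closure of its set of periods is $\{f_1=\dots=f_s=0\}$.
\end{prop}

\begin{proof}
Let $K=K(\Z^r,2)$. There are classes $z_i\in H_{2n+2}(K,\Q)$ with $f_i(a)=\langle a^{n+1},z_i\rangle$. Rationally, framed bordism is homology. So a non-zero multiple of $z_i$ is represented by a map $N_i\to K$ from a closed stably framed manifold. By surgery below the middle dimension we may take this map to be $3$-connected.

The boundary connected sum $M_0$ of the manifolds $N_i\times D^{2n-2}$ is simply connected and parallelizable, and it maps to $K$. Represent a basis of the kernel of $H_2(M_0,\Z)\to\Z^r$ by disjoint spheres in $\partial M_0$, and attach $3$-handles along them. The interior $M$ of the result is parallelizable and has $H_2(M,\Z)=\Z^r$. The group $H_{2n+2}(M,\Q)$ is spanned by the $[N_i]$. Hence ${\cal C}(M)$ is the common zero set of the $f_i$, and Theorem \ref{intro} applies.
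\end{proof}

\subsection{Periods which do not move.}

Under the vanishing assumptions of \cite{KV}, a period can be deformed formally in every direction. Without them, the density of periods need not come from deformations at all.

\begin{prop}\label{rigid}
For every $n\ge4$ there is a simply connected parallelizable open $4n$-manifold $M$ with $b_2(M)=2$ and the following properties.
\begin{enumerate}
\item[\rm(i)] Every algebraic point of $H^2(M,\C)$ is a period.
\item[\rm(ii)] If $\Omega_t$ is a smooth path of holomorphic symplectic structures on $M$ with $[\Omega_t]\ne0$, then the line $\C[\Omega_t]$ does not depend on $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=\Q^2$, placed in degree $2$. Take the free graded commutative algebra generated by $H$ and by elements $u(f)$ of degree $2n+1$, linear in $f\in S^{n+1}H$, with $du(f)=f$. Let $D$ be its quotient by the elements of degree $\ge2n+4$. Then
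\[
H^{2n+1}(D)=H^{2n+2}(D)=0,\qquad H^{2n+3}(D)=H\otimes S^{n+1}H.
\]
Let $D'$ be the trivial square-zero extension of $D$ by the dual module, shifted so that the dual of $1$ has degree $4n-1$. The added summand starts in degree $2n-4\ge4$, and $D'$ satisfies Poincar\'e duality in dimension $4n-1$.

By rational surgery (\cite[Theorem 13.2]{Su}, \cite{Ba}), $D'$ is a model of a closed simply connected manifold $N$. We may take $N$ stably parallelizable. To do this, start the surgery from a framed manifold representing the fundamental class of the rational space; in odd dimensions there is no obstruction to completing it. Put $M=N\times\R$. Then $M$ is parallelizable, $H^2(M,\Q)=H$, and ${\cal C}(M)=H^2(M,\C)$. Theorem \ref{intro} gives (i).

For (ii), put $a=[\Omega_t]$ and $b=[\dot\Omega_t]$. The identity $\Omega_t^{n+1}=0$ and its derivative $\Omega_t^n\wedge\dot\Omega_t=0$ hold on the level of forms. Hence the Massey product $\langle a,a^n,b\rangle$ contains zero. Applying the projection $D'\to D$, we see that it also contains zero in $H^*(D\otimes\C)$. There it has no indeterminacy, and up to sign it equals
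\[
b\,u(a^{n+1})-a\,u(a^nb).
\]
So $b\otimes a^{n+1}=a\otimes a^nb$. Since $a\ne0$, this forces $b\in\C a$.
\end{proof}

\section{Postface}

We end by saying what has not been proved, and how our results relate to the local theory.

First, the complex structures we construct depend on the period. There is no reason for them to be K\"ahler, algebraic or holomorphically convex. The theorem of Kaledin and Verbitsky describes the neighbourhood of one well-behaved structure, while Theorem \ref{main} describes the periods of all structures on a given smooth manifold. Proposition \ref{rigid} shows that the second question cannot be answered by continuing the local deformations.

Secondly, outside the range of Theorem \ref{all} we have found the closure of the period set and its algebraic points, but not the set itself. The number field enters through Proposition \ref{van}. For a transcendental field that proposition fails already in degree one, because a derivation of the field defines a cocycle with values in the adjoint representation. We do not know whether a very general point of ${\cal C}(M)$ is a period in the example of Proposition \ref{rigid}.

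Finally, for $n\ge3$ and non-zero rational Pontryagin classes, the further equations of Lemma \ref{bott} come into play, and we have not determined the period set. The method of Section 5 would require, to begin with, a $\Gamma_j$-structure on $S^{4j}$ with non-zero top Chern class for each $j<n$. Proposition \ref{S4} provides it for $j=1$.

\end{document}
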